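\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\cA{{\cal A}}
\def\RP{{\mathbf{R}^+}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{On Volterra integral operators with degenerate kernels and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A boundedness criterion is proved for Volterra operators with kernels $\sum_{k=1}^n a_k(x)b_k(t)$ acting from a weighted $L_p$ space to a weighted $L_q$ space on $(0,+\infty)$, where $1<p<\infty$ and $0<q\le\infty$. No doubling, sign or integrability conditions are placed on the weights or on $a_k,b_k$. For $p=q$ the norm of the operator is at most $n\,p^{1/p}(p')^{1/p'}$ times the supremum of the norms of its off-diagonal blocks, and this factor is best possible for every $n$ and $p$. As an application, pointwise multipliers between weighted Sobolev spaces are described, including the case of exponentially decreasing weights.
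\end{abstract}

{\bf 1.} A classical problem about Volterra operators on the half-line $\RP=(0,+\infty)$ is to decide, from the kernel $A$ and the weights $u>0$, $v\ge0$, whether
$$
\|v\cA f\|_q\le c\|uf\|_p,\qquad (\cA f)(x)=\int_0^xA(x,t)f(t)\,dt. \eqno(1)
$$
We solve it for all degenerate kernels
$$
A(x,t)=\sum_{k=1}^n a_k(x)b_k(t). \eqno(2)
$$
All functions are measurable and finite, $a_k$ and $b_k$ may be complex-valued, $\|\cdot\|_p=\|\cdot\|_{L_p(\RP)}$, and $p'=p/(p-1)$. Estimate (1) is understood to include absolute convergence of the integral for almost all $x$ with $v(x)\ne0$, whenever $uf\in L_p$. The least $c$ is denoted by $\|\cA\|$, and $\|\cA\|=\infty$ if (1) fails.

For $n=1$ this is the weighted Hardy inequality \cite{Muck,Mazya}. Nonnegative kernels with $A(x,t)\asymp A(x,y)+A(y,t)$, $t<y<x$, were treated by R.~Oinarov \cite{Oin}. V.~S.~Rychkov \cite{R1,R2} studied the sign-changing kernels $\sum_{k=0}^m a_k(x)t^k$ for $p=q=2$. Under a doubling condition on $u^{-2}$, he proved that $\cA$ {\it splits}: it is bounded only if each summand is bounded. In \cite{R3} he extended this to $1<p\le q\le\infty$, assuming that $u^{-1}\in L_{p'}(0,r)$ and
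$$
\int_0^{2r}t^{(m-1)p'}u^{-p'}dt\le C\int_0^{r}t^{(m-1)p'}u^{-p'}dt\quad\hbox{for all }r>0.
$$
Further criteria for special kernels, also with $p\le q$, are given in \cite{KKO}. Splitting fails for $A=x-t$, $u=v=e^{-x}$ (see \cite{R2}), so a criterion valid for all weights must have a different form.

Three results from other areas are close to ours. For $p<q$, the bisection argument of M.~Christ and A.~Kiselev \cite{CK} bounds any Volterra operator by its off-diagonal blocks. It breaks down for $q\le p$, which is our main concern. For $p=q=2$, the matrix Carleson embedding theorem of A.~Culiuc and S.~Treil \cite{CT}, applied to a chain of intervals, gives a criterion for the discrete analogue of (1), (2). That criterion tests the operator on truncations of the weights and differs from the block condition below. Finally, for convolution kernels, control theory bounds the $L_2$ operator norm by twice the sum of the Hankel singular values \cite{Glo,GCP}. Estimate (15) below carries this bound over to degenerate kernels without translation invariance, and to all $p$.

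\medskip
{\bf 2.} A {\it block} is a rectangle $B=X\times Y$ with $X=(r,z)$, $Y=(y,r)$, $0\le y<r<z\le\infty$. Its {\it base} is the interval $(y,z)$. A finite family of blocks is {\it separated} if the bases are pairwise disjoint. We write $B_r=(r,\infty)\times(0,r)$. Put
$$
s(B)=\Big\|\,v(x)\,\|A(x,\cdot)u^{-1}\|_{L_{p'}(Y)}\Big\|_{L_q(X)},
$$
and let $h(B)\in[0,\infty]$ be the least constant in the inequality
$$
\Big\|v(x)\int_YA(x,t)f(t)\,dt\Big\|_{L_q(X)}\le h(B)\|uf\|_{L_p(Y)},
$$
with the same convention as in (1). Thus $h(B)$ is the norm of an operator of rank at most $n$. Define
$$
S=\sup_{r>0}s(B_r)\quad\hbox{if }p\le q, \eqno(3)
$$
$$
S=\sup_{\{B_i\}}\Big(\sum_i s(B_i)^\rho\Big)^{1/\rho},\quad \frac1\rho=\frac1q-\frac1p,\quad\hbox{if }q<p, \eqno(4)
$$
where $\{B_i\}$ runs over the separated families. Let $H$ be given by the same formulas with $h$ in place of $s$. Finally, set $\kappa_p=p^{1/p}(p')^{1/p'}$.

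\medskip
{\bf Theorem 1.} {\it Let $1<p<\infty$, $0<q\le\infty$. Let $A$ be any kernel of the form {\rm(2)}, and let $u,v$ be any weights.

{\rm(a)} Estimate {\rm(1)} holds if and only if $S<\infty$. Moreover, $H\le S\le n^{\max(1,1/q)}H$ and, with an absolute constant $C_0$,
$$
H\le\|\cA\|\le C_0nH\quad\hbox{if }q\ge1, \eqno(5)
$$
$$
2^{-1/q}H\le\|\cA\|\le(C_0n^2)^{1/q}H\quad\hbox{if }q<1. \eqno(6)
$$

{\rm(b)} If $p=q$, then
$$
H\le\|\cA\|\le n\kappa_pH. \eqno(7)
$$

{\rm(c)} For every $n$ and every $q\le p$, the supremum of $\|\cA\|/H$ over the kernels {\rm(2)} and the weights is at least $n\kappa_p$. Hence the factor $n\kappa_p$ in {\rm(7)} is best possible, and so is the order of growth in $n$ in {\rm(5)} for $1\le q\le p$.}

\medskip
{\bf Remarks.} 1) In the setting of \cite{R1}, the theorem says that for arbitrary $u,v$ the operator is bounded if and only if
$$
S^2=\sup_{r>0}\int_r^\infty\!\!\int_0^r\Big|\sum_{k=0}^m a_k(x)t^k\Big|^2\frac{v^2(x)}{u^2(t)}\,dt\,dx<\infty .
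$$
For $p=q=2$ and any kernel (2), let $\sigma_1(r)\ge\dots\ge\sigma_n(r)$ be the singular values of the operator on the block $B_r$. We shall see that
$$
\sup_r\sigma_1(r)\le\|\cA\|\le2\sup_r\big(\sigma_1(r)+\dots+\sigma_n(r)\big). \eqno(8)
$$
In particular, $n^{-1/2}S\le\|\cA\|\le2n^{1/2}S$. The numbers $\sigma_j(r)^2$ are the eigenvalues of the product of the Gram matrices $\big(\int_r^\infty\bar a_ja_kv^2\big)$ and $\big(\int_0^rb_j\bar b_ku^{-2}\big)$, whenever these are finite.

2) The role of doubling can now be seen directly. Let $p\le q$, let $b_ku^{-1}\in L_{p'}(0,r)$ for all $r$, and put
$s_k=\sup_r\|a_kv\|_{L_q(r,\infty)}\|b_ku^{-1}\|_{L_{p'}(0,r)}$. Always $S\le\sum s_k$. The reverse estimate $\max s_k\le CS$ holds for all $a_k$ and $v$ exactly when
$$
\max_k|\xi_k|\,\|b_ku^{-1}\|_{L_{p'}(0,r)}\le C\Big\|\sum_k\xi_kb_ku^{-1}\Big\|_{L_{p'}(0,r)},\qquad \xi\in{\bf C}^n,\ r>0 .
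$$
For sufficiency take $\xi_k=a_k(x)$. For necessity take $a_k\equiv\xi_k$, $v=\varepsilon^{-1/q}\chi_{(r,r+\varepsilon)}$, and let $\varepsilon\to0$. This uniform linear independence is what Lemma 1 of \cite{R1} derives from doubling.

3) The proof also shows that if $\cA$ is bounded, then so is the operator with the kernel $|A|$. The terms of (2) may cancel one another, but boundedness never depends on cancellation in the integral.

4) For $n=1$, (7) is the classical two-sided estimate of \cite{Muck}. Part (c) concerns the whole class (2). We do not claim that $n\kappa_p$ is optimal among kernels that are polynomial in $t$.

\medskip
{\bf 3.} Part (a) rests on a lemma that involves neither weights nor exponents. Let $L(x,t)$ be a kernel of the form (2) whose $2n$ factors belong to $L_1(\RP)$. For a product of measurable sets put
$$
[X\times Y]=\sup_{|f|,|g|\le1}\Big|\int_X\int_YL(x,t)g(x)f(t)\,dt\,dx\Big| .
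$$
The supremum is attained, by weak* compactness and the form of $L$. If a product set $Q$ is covered, up to a null set, by countably many disjoint product sets $Q_i$, then $[Q]\le\sum[Q_i]$. Let $\Omega(L)$ be the supremum of $\sum[B_i]$ over the separated families of blocks. It is finite because $L$ is integrable.

\medskip
{\bf Lemma 1.} {\it For every $\Omega'>\Omega(L)$, the triangle $\{0<t<x\}$ can be partitioned into countably many rectangles $Q$ so that
$$
\sum_Q[Q]\le C_0n\,\Omega',\qquad C_0=3\cdot10^6 .
$$}

{\it Proof.} By homogeneity we may take $\Omega'=1$.

{\it Step 1. A new coordinate.} Let $\omega(z)$ be the supremum of $\sum[B_i]$ over the separated families with bases in $(0,z)$. Then $\omega(0)=0$ and $\omega(\infty)=\Omega(L)$. For a block $B$ with base $(y,z)$ we have
$$
[B]\le\omega(z)-\omega(y)\le\int_y^z\!\int_0^\infty|L(x,t)|\,dt\,dx .
$$
The first inequality follows by adding $B$ to a family with bases in $(0,y)$. For the second, take a family with bases in $(0,z)$ and cut its blocks along the line $x=y$. The nonempty parts with $x<y$ form a separated family with bases in $(0,y)$. The other parts are disjoint subsets of the strip $y\le x<z$.

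Thus $\omega$ is continuous and nondecreasing on $[0,\infty]$, and
$$
\tau(z)=\omega(z)+(1-\Omega(L))(1-e^{-z})
$$
is a homeomorphism of $[0,\infty)$ onto $[0,1)$. For the rest of the proof we identify points and sets with their images under $\tau$. Lengths and distances refer to the new coordinate, while integrals of $L$ are still computed in the old one. Then
$$
[B]\le\hbox{length of the base of }B. \eqno(9)
$$

{\it Step 2. The partition.} We use the Whitney squares $Q=X_Q\times Y_Q$. Here $X_Q,Y_Q\subset[0,1)$ are half-open dyadic intervals of the same length $\ell_Q$, with $Y_Q$ to the left of $X_Q$, which are not adjacent but have adjacent parents. These squares partition the triangle. The interval $X_Q$ is the translate of $Y_Q$ by $2\ell_Q$ or $3\ell_Q$. Hence $\ell_Q<x-t<4\ell_Q$ on $Q$, and a dyadic interval occurs at most twice as $X_Q$ and at most twice as $Y_Q$. The sum $\Sigma=\sum_Q[Q]$ is finite, since $L$ is integrable.

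Let $J_Q$ be the interval of length $\ell_Q/2$ centered midway between $Y_Q$ and $X_Q$. Then
$$
x-r,\ r-t\in[\ell_Q/4,\,9\ell_Q/4]\quad\hbox{for }x\in X_Q,\ r\in J_Q,\ t\in Y_Q. \eqno(10)
$$
For two Whitney squares put
$$
w(Q,R)=\int_{X_Q}\int_{Y_R}L(x,t)g_Q(x)f_R(t)\,dt\,dx,
$$
where the functions $|g_Q|,|f_Q|\le1$ are chosen so that $w(Q,Q)=[Q]$. By (2), the matrix $w$ has rank at most $n$.

{\it Step 3. Use of the rank.} A finite square matrix $M$ of rank at most $n$ satisfies
$$
|\tr M|\le n^{1/3}\Big(\sum_{j,k}|M_{jk}|^{3/2}\Big)^{2/3}. \eqno(11)
$$
Indeed, let $\Pi$ be the orthogonal projection onto the range of $M$. Then $\tr M=\tr\Pi M$ and $\sum|\Pi_{jk}|^3\le\sum|\Pi_{jk}|^2\le n$, so (11) follows from H\"older's inequality.

For $r\in(0,1)$ apply (11) to the matrix
$$
M_{QR}(r)=\chi_{J_Q}(r)\chi_{J_R}(r)\,(\ell_Q\ell_R)^{-1/2}\,w(Q,R),
$$
where $Q,R$ run over a finite set of squares. Integrate in $r$, use Jensen's inequality, and let the finite set exhaust the partition. Since $|J_Q|=\ell_Q/2$, we obtain
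$$
\frac\Sigma2\le n^{1/3}D^{2/3},\qquad D=\sum_{Q,R}|J_Q\cap J_R|\,\frac{|w(Q,R)|^{3/2}}{(\ell_Q\ell_R)^{3/4}}. \eqno(12)
$$

{\it Step 4. The estimate $D\le600\,\Sigma$.} Fix $Q$ and an integer $d\ge0$, and write $\ell=\ell_Q$. Let ${\cal R}$ be the set of squares $R$ with $\ell_R=2^{-d}\ell$ and $J_R\cap J_Q\ne\emptyset$. Let $Y$ be the union of the intervals $Y_R$, $R\in{\cal R}$. By (9) and (10),
$$
|w(Q,R)|\le5\ell,\qquad R\in{\cal R}.
$$
For any unimodular numbers $\theta_R$, the function $\frac12\sum_{R\in\cal R}\theta_Rf_R\chi_{Y_R}$ is bounded by $1$. Choosing the $\theta_R$ suitably, we get
$$
\sum_{R\in\cal R}|w(Q,R)|\le2[X_Q\times Y].
$$
By (10), $\ell/4<x-t<5\ell$ on $X_Q\times Y$. So every Whitney square $P$ meeting this set satisfies
$$
\ell_Q/8\le\ell_P\le4\ell_Q,\qquad X_P\cap X_Q\ne\emptyset .
$$
Write $P\sim Q$ when these two conditions hold. Then $[X_Q\times Y]\le\sum_{P\sim Q}[P]$. Therefore the pairs $(Q,R)$ with $R\in{\cal R}$ contribute to $D$ at most
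$$
\frac{2^{-d}\ell}{2}\cdot\frac{(5\ell)^{1/2}}{(2^{-d}\ell^2)^{3/4}}\cdot2\sum_{P\sim Q}[P]=\sqrt5\;2^{-d/4}\sum_{P\sim Q}[P].
$$
For a given $P$ there are at most $2(4+2+1+1+1+1)=20$ squares $Q$ with $P\sim Q$. Summing over $Q$ and $d$ accounts for all pairs with $\ell_R\le\ell_Q$. The pairs with $\ell_Q\le\ell_R$ are estimated in the same way, with the roles of $x$ and $t$ exchanged. Hence
$$
D\le\frac{40\sqrt5}{1-2^{-1/4}}\,\Sigma\le600\,\Sigma .
$$
Now (12) gives $\Sigma^3\le8n\,(600\,\Sigma)^2$. Since $\Sigma<\infty$, it follows that $\Sigma\le C_0n$. $\square$

\medskip
{\bf 4.} We turn to part (a) of Theorem 1. Replacing $a_k$ by $va_k$ and $b_k$ by $b_k/u$, we assume from now until the end of the proof of part (b) that $u=v=1$. The next lemma is a form of Auerbach's lemma, with some care taken over null sets.

\medskip
{\bf Lemma 2.} {\it Let $1<p\le\infty$, $0<q\le\infty$, and let $X,Y$ be intervals. Suppose that a kernel {\rm(2)} defines, by almost everywhere absolutely convergent integrals, an operator $T:L_p(Y)\to L_q(X)$ of norm $h<\infty$. Then there are a null set $Z$ and functions $\alpha_j,\beta_j$ with $\|\alpha_j\|_{L_q(X)}\le h$ and $\|\beta_j\|_{L_{p'}(Y)}\le1$ such that
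$$
A(x,t)=\sum_{j=1}^n\alpha_j(x)\beta_j(t),\qquad x\in X\setminus Z,\ t\in Y\setminus Z. \eqno(13)
$$}

{\it Proof.} Write $A(x,t)=a(x)\cdot b(t)$ with $a,b$ taking values in ${\bf C}^n$. Let $E$ be a subspace of least dimension that contains $a(x)$ for almost all $x\in X$. It is contained in every other subspace with this property. For $f\in L_p(Y)$, one such subspace is $\{\xi:(\xi\cdot b)f\in L_1(Y)\}$. By the converse of H\"older's inequality, $V=\{\xi\cdot b:\xi\in E\}$ is therefore contained in $L_{p'}(Y)$.

By Auerbach's lemma and the Hahn--Banach theorem, there are a basis $\beta_j$ of $V$ and functions $f_j\in L_p(Y)$, all of norm $1$, with $\int_Y\beta_jf_k=\delta_{jk}$. For $\xi\in E$ we then have, almost everywhere on $Y$,
$$
\xi\cdot b=\sum_j\Big(\int_Y(\xi\cdot b)f_j\Big)\beta_j .
$$
Both sides are linear in $\xi$, so a single exceptional set serves all $\xi\in E$. Take $\xi=a(x)$ and $\alpha_j=Tf_j$, adding zero terms if $\dim V<n$. $\square$

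\medskip
H\"older's inequality and (13) give $h(B)\le s(B)\le n^{\max(1,1/q)}h(B)$. This proves the stated relation between $H$ and $S$, so it remains to prove (5) and (6).

{\it Lower bounds.} For $p\le q$ the inequality $H\le\|\cA\|$ follows by restriction. Let $q<p$ and $\|\cA\|<\infty$. Take a separated family $B_i=X_i\times Y_i$ and functions $f_i$ supported in $Y_i$. Apply (1) to $\sum\pm f_i$ and average the $q$-th powers over all choices of signs. We have $|\zeta+\eta|^q+|\zeta-\eta|^q\ge2c_q|\zeta|^q$, where $c_q=1$ for $q\ge1$ and $c_q=1/2$ for $q<1$. Hence
$$
c_q\sum_i\|\cA f_i\|_{L_q(X_i)}^q\le\|\cA\|^q\Big(\sum_i\|f_i\|_p^p\Big)^{q/p}.
$$
Choose $f_i$ almost extremal for $h(B_i)$, with $\|f_i\|_p=h(B_i)^{\rho/p}$. This gives $c_q^{1/q}H\le\|\cA\|$.

{\it Upper bounds.} For a kernel $L$ as in Lemma 1, Lemma 2 with exponents $\infty$ and $1$ shows that $\iint_Q|L|\le n[Q]$ for every rectangle $Q$. So Lemma 1 yields
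$$
\Big|\iint_{t<x}L\Big|\le C_0n\,\Omega(L),\qquad\iint_{t<x}|L|\le C_0n^2\,\Omega(L). \eqno(14)
$$
Let $H<\infty$ and $f\in L_p$. Put
$$
E_N=\Big\{y<N:\ \sum_k(|a_k(y)|+|b_k(y)|)\le N\Big\},\qquad f_N=f\chi_{E_N}.
$$

Suppose first that $q\ge1$. For $g\in L_{q'}$, the kernel $L=g(x)\chi_{E_N}(x)A(x,t)f_N(t)$ has integrable factors. On a block $B=X\times Y$ it satisfies
$$
[B]\le h(B)\|f\|_{L_p(Y)}\|g\|_{L_{q'}(X)} .
$$
If $p\le q$, then $h(B)\le H$ and $1/p+1/q'\ge1$. If $q<p$, then $1/\rho+1/p+1/q'=1$. In both cases H\"older's inequality for sums gives $\Omega(L)\le H\|f\|_p\|g\|_{q'}$. Let $N\to\infty$. The second inequality in (14) shows that $g(x)A(x,t)f(t)$ is integrable over the triangle. In particular, $\cA f$ is defined almost everywhere. The first inequality and dominated convergence then give $|\int g\,\cA f|\le C_0nH\|f\|_p\|g\|_{q'}$, which proves (5).

Suppose now that $q<1$. Put
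$$
F_N(x)=\int_0^x|A(x,t)f_N(t)|\,dt,\qquad E_N'=\{x\in E_N:F_N(x)>1/N\}.
$$
Let $g=F_N^{q-1}$ on $E_N'$ and $g=0$ elsewhere. The kernel $L=g(x)A(x,t)f_N(t)$ again has integrable factors. For a block $B=X\times Y$ and $|\theta|\le1$, the function $\Phi=\cA(\theta f_N\chi_Y)$ satisfies $|\Phi|\le F_N$, and hence $g|\Phi|\le|\Phi|^q$. It follows that $[B]\le h(B)^q\|f\|_{L_p(Y)}^q$. Since $q/\rho+q/p=1$, we get $\Omega(L)\le H^q\|f\|_p^q$. By (14),
$$
\int_{E_N'}F_N^q\,dx=\iint_{t<x}|L|\le C_0n^2H^q\|f\|_p^q .
$$
Monotone convergence gives (6), and part (a) is proved.

\medskip
{\bf 5.} The sharp constant requires a different argument. Let $p=q$. Suppose that on every block $B_r$ the kernel has a representation of the form (13) with $\sum_j\|\alpha_j\|_{L_p(r,\infty)}\|\beta_j\|_{L_{p'}(0,r)}\le\nu$. We claim that
$$
\iint_{t<x}|g(x)A(x,t)f(t)|\,dt\,dx\le\kappa_p\,\nu\,\|f\|_p\|g\|_{p'}. \eqno(15)
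$$
By Lemma 2 we may take $\nu=nH$, which gives part (b). For $p=2$ we may take the $f_j$ in the proof of Lemma 2 to be orthonormal right singular vectors of $T$, with $\beta_j=\bar f_j$. This gives (8).

It suffices to prove (15) for strictly positive $f,g$ with $\|f\|_p=\|g\|_{p'}=1$. The functions
$$
F(t)=\int_0^tf^p,\qquad G(x)=\int_0^xg^{p'}
$$
are increasing homeomorphisms of $\RP$ onto $(0,1)$, and they preserve null sets in both directions. In the variables $\xi=G(x)$, $\eta=F(t)$, the left side of (15) equals $\iint K\,d\xi\,d\eta$, where
$$
K(\xi,\eta)=|A(x,t)|\,g(x)^{1-p'}f(t)^{1-p}\quad\hbox{if }t<x,
$$
and $K=0$ at all other points of the plane.

We integrate $K$ along the lines $\eta/p+\xi/p'=\lambda$, $0<\lambda<1$. Fix $\lambda$, and let $r$ be the unique solution of $F(r)/p+G(r)/p'=\lambda$. At a point of the line with $t<x$ we have
$$
\frac{F(t)}p+\frac{G(t)}{p'}<\lambda<\frac{F(x)}p+\frac{G(x)}{p'},
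$$
that is, $t<r<x$. So the part of the line on which $K\ne0$ lies in the single block $B_r$. Take the representation (13) on this block and put
$$
\tilde\alpha_j(\xi)=|\alpha_j(x)|g(x)^{1-p'},\qquad\tilde\beta_j(\eta)=|\beta_j(t)|f(t)^{1-p},
$$
extended by zero to ${\bf R}$. Since $(1-p')p=-p'$ and $(1-p)p'=-p$, these functions have the same $L_p$ and $L_{p'}$ norms as $\alpha_j$ and $\beta_j$, respectively. The exceptional set in (13) removes only a null subset of the line. H\"older's inequality therefore gives
$$
\int K\Big(\xi,p\lambda-\frac p{p'}\xi\Big)d\xi\le\sum_j\int\tilde\alpha_j(\xi)\,\tilde\beta_j\Big(p\lambda-\frac p{p'}\xi\Big)d\xi\le\Big(\frac{p'}p\Big)^{1/p'}\nu .
$$
Since $d\xi\,d\eta=p\,d\xi\,d\lambda$ and $p\,(p'/p)^{1/p'}=\kappa_p$, integration over $\lambda\in(0,1)$ proves (15).

For part (c) we use exponentials with widely separated rates, an example familiar in control theory for $p=2$ (cf.\ \cite{Glo}). Let $q\le p$ and
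$$
A(x,t)=\sum_{k=1}^n\Lambda^ke^{-\Lambda^k(x-t)},\qquad u=1,\quad v=\chi_{(0,1)},\quad\Lambda\to\infty .
$$
On $(0,1)$ we have $\cA\chi_{(0,1)}(x)=\sum_k(1-e^{-\Lambda^kx})\to n$. Hence $\|\cA\|\ge n-o(1)$.

In the variables $\xi=x-r$, $\eta=r-t$, the kernel on $B_r$ is a restriction of the kernel $\sum_k\alpha_k(\xi)\beta_k(\eta)$ on $\RP\times\RP$, where
$$
\alpha_k(\xi)=\Lambda^{k/p}e^{-\Lambda^k\xi},\quad\beta_k(\eta)=\Lambda^{k/p'}e^{-\Lambda^k\eta},\quad\|\alpha_k\|_p\|\beta_k\|_{p'}=1/\kappa_p .
$$
Cutting $\alpha_k$ and $\beta_k$ off outside $(\Lambda^{-k-1/2},\Lambda^{-k+1/2})$ changes them by $o(1)$ in $L_p$ and $L_{p'}$, respectively. These intervals are disjoint, so the resulting operator is a direct sum of operators of rank one. Thus the $L_p\to L_p$ norm on any block is at most $1/\kappa_p+o(1)$, uniformly over the blocks. For $q<p$, H\"older's inequality then gives
$$
h(X\times Y)\le|X\cap(0,1)|^{1/\rho}\,(1/\kappa_p+o(1)).
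$$
So $H\le1/\kappa_p+o(1)$ for all $q\le p$. This completes the proof of Theorem 1. $\square$

\medskip
{\bf 6.} We apply Theorem 1 to the multiplier problem of \cite{R1,R2}. Let $u^{-1}\in L_{p'}(0,r)$ for all $r>0$. Following L.~D.~Kudryavtsev \cite{Kud}, let $W_{p,u}^{(l)}$ be the space of functions $f$ such that $f^{(l-1)}$ is absolutely continuous on every $[0,r]$ and the norm
$$
\sum_{k=0}^{l-1}|f^{(k)}(0)|+\|uf^{(l)}\|_p
$$
is finite. It is a Banach space, and convergence in it implies pointwise convergence. Multipliers between such spaces were described in \cite{R1,R2,R3} under a doubling or an integrability condition on $u^{-1}$. Exponentially decreasing weights $u$ were left open there.

\medskip
{\bf Theorem 2.} {\it Let $1<p<\infty$, $1\le q<\infty$, $1\le m\le l$. Let $u^{-1}\in L_{p'}(0,r)$ and $v^{-1}\in L_{q'}(0,r)$ for all $r>0$. Multiplication by $\varphi$ maps $W_{p,u}^{(l)}$ into $W_{q,v}^{(m)}$ if and only if the following conditions hold:

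{\rm(i)} $\varphi x^k\in W_{q,v}^{(m)}$ for $k=0,\dots,l-1$;

{\rm(ii)} the quantity $S$ defined by {\rm(3)} or {\rm(4)} is finite for the kernel
$$
A_\varphi(x,t)=\frac{\partial^m}{\partial x^m}\big(\varphi(x)(x-t)^{l-1}\big);
$$

{\rm(iii)} if $m=l$, then the function $\psi=\varphi vu^{-1}$ belongs to $L_\infty$ when $p=q$, belongs to $L_\rho$ when $q<p$, and vanishes almost everywhere when $p<q$.}

\medskip
{\it Proof.} The reduction to (1) is that of \cite{R1,R2}. Condition (i) says that polynomials of degree less than $l$ are mapped into $W_{q,v}^{(m)}$. It is necessary, and we assume it. It remains to consider functions $y$ with $y^{(k)}(0)=0$ for $k<l$. For these, $(\varphi y)^{(k)}(0)=0$ for $k<m$, and the formulas of Taylor and Leibniz give
$$
(\varphi y)^{(m)}(x)=\delta_{ml}\,\varphi(x)y^{(l)}(x)+\frac1{(l-1)!}\int_0^xA_\varphi(x,t)y^{(l)}(t)\,dt .
$$
Put $f=uy^{(l)}$, which runs over all of $L_p$. By the closed graph theorem, $\varphi$ is a multiplier if and only if the operator $Uf=\delta_{ml}\psi f+Tf$ is bounded from $L_p$ to $L_q$. Here $T$ is the Volterra operator with the kernel $v(x)A_\varphi(x,t)/((l-1)!\,u(t))$, which has the form (2) with $n=l$.

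By Theorem 1, $T$ is bounded exactly when (ii) holds. For $m=l$, condition (iii) is the standard criterion for multiplication by $\psi$ to be bounded from $L_p$ to $L_q$. So we need only show, for $m=l$, that this multiplication is bounded if $U$ is.

Let $f,g$ be bounded functions supported in a bounded set on which $\psi$ and the factors of the kernel of $T$ are bounded. Let $\theta$ take independent random values $\pm1$ on the intervals $(i\varepsilon,(i+1)\varepsilon)$. The expectation of $\int\theta g\,U(\theta f)$ is $\int\psi fg+O(\varepsilon)$, because only points with $|x-t|<\varepsilon$ contribute to the term containing $T$. Letting $\varepsilon\to0$, we obtain $|\int\psi fg|\le\|U\|\,\|f\|_p\|g\|_{q'}$. Sets of this kind exhaust $\RP$, so the multiplication is bounded. $\square$

\medskip
For exponentially decreasing weights, condition (ii) takes a simple form.

\medskip
{\bf Corollary.} {\it Let $p\le q$ and $u(x)=\exp(-x^\gamma)$, $\gamma>0$. Then condition {\rm(ii)} in Theorem {\rm2} can be replaced by
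$$
\sup_{r\ge1}\ r^{(1-\gamma)(l-k-1/p)}\,e^{r^\gamma}\,\Big\|v(x)\big(\varphi(x)(x-r)^k\big)^{(m)}\Big\|_{L_q(r,\infty)}<\infty,\quad k=0,\dots,l-1 .
$$}

{\it Proof.} By (i), $s(B_r)$ is bounded for $r\le1$. For $r\ge1$ substitute $t=r-r^{1-\gamma}z$, $0<z<r^\gamma$. Then
$$
\min(1,\gamma)\,z\le r^\gamma-t^\gamma\le\max(1,\gamma)\,z ,
$$
and the range of $z$ contains $(0,1)$. All norms on the space of polynomials $P$ of degree less than $l$ are equivalent. Hence
$$
\|Pu^{-1}\|_{L_{p'}(0,r)}\asymp e^{r^\gamma}\sum_{j=0}^{l-1}r^{(1-\gamma)(j+1/p')}|P^{(j)}(r)|,
$$
with constants depending only on $l,p,\gamma$. Apply this to $P=A_\varphi(x,\cdot)$. Then $P^{(j)}(r)$ is a nonzero constant multiple of $\big(\varphi(x)(x-r)^k\big)^{(m)}$ with $k=l-1-j$, and $j+1/p'=l-k-1/p$. It remains to multiply by $v(x)$ and take the norm in $L_q(r,\infty)$. $\square$

\medskip
The case $\gamma=1$, $v=u$, $p=q=2$, $m=l$ answers the question about multipliers in $W_{2,e^{-x}}^{(l)}$ posed at the end of \S2 of \cite{R3}.

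\end{document}
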